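\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage,mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ans}{\mathsf{Ans}}
\newcommand{\Batch}{\mathsf{Batch}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Advise}{\mathsf{Advise}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\Extend}{\mathsf{Extend}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\cksum}{\mathsf{cksum}}

\title{Interactive Proofs for Directed Reachability\\ with an Almost-Linear-Time Prover}
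\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an interactive proof for reachability in directed graphs whose prover is almost as fast as depth-first search. On a graph with $m$ edges, the prover runs in time $m^{1+o(1)}$, and the verifier makes one pass over the edge list and otherwise runs in time $m^{o(1)}$. Soundness is unconditional. The same bounds hold for non-reachability, strong connectivity and 2-SAT. Earlier protocols inherit the transitive-closure bottleneck of parallel algorithms: they need either polynomial communication or polynomial overhead for the prover.

Our protocol also applies to implicit acyclic graphs. If a nondeterministic machine can reach at most $T$ pairs (time, configuration), then its verdict can be certified with prover time $T^{1+o(1)}$ and verifier time $T^{o(1)}$, up to factors polynomial in the space and the input length. The proof applies the checksum recursion of Chen, Hong, Kalai and Xi (2026) to short hints that are computed from the \emph{answer} to a search.
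\end{abstract}

\tableofcontents

\section{Introduction}

An interactive proof allows a weak verifier to check a computation that it cannot afford to repeat. The theorem $\mathsf{IP}=\mathsf{PSPACE}$ \cite{LFKN92,Sha92} determines what can be checked in this way, but says little about the cost to the prover. Ideally, proving an answer should take hardly longer than finding it. We study this goal for search in a directed graph.

\paragraph{Doubly efficient interactive proofs}
There are two general ways to obtain an efficient prover with unconditional soundness. The first is for computations of small \emph{depth}. The GKR protocol \cite{GKR15} has communication roughly equal to the depth of a circuit, and for regular circuits its prover is quasi-linear in the size \cite{CMT12,Tha13}. The second is for computations of small \emph{space}. This line began with \cite{RRR16} and continued with \cite{BGHK25}. Most recently, Chen, Hong, Kalai and Xi \cite{CHKX26} handled deterministic time $T$ and space $S$ with a $\poly(T)$-time prover and a $\poly(S,2^{\sqrt{\log T}})$-time verifier.

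\paragraph{Directed reachability}
Graph search takes linear time, but its depth and its space are both large. Consider a graph with $n$ vertices and $m$ edges. The prover can send a path or a cut, which takes up to about $n$ bits. The GKR protocol applied to repeated matrix squaring has polylogarithmic communication (see \cite{CTY11}), but its prover then computes the whole transitive closure. The bounded-space protocols do not help, since the best general polynomial-time algorithm we know of uses space $n/2^{\Theta(\sqrt{\log n})}$ \cite{BBRS98}.

One could apply GKR to a better parallel algorithm, but here one meets the \emph{transitive-closure bottleneck} \cite{KK90}. With almost-linear work, depth $n^{1/2+o(1)}$ is known \cite{Fin18,JLS19}, and smaller powers of $n$ are known for non-sparse graphs \cite{ABPS26}. With polylogarithmic depth, a recent algorithm has work $\widetilde O(\tau^{\omega/2})$ \cite{KP26}. Here $\omega$ is the matrix multiplication exponent and $\tau$ is the size of the transitive closure, which can be quadratic in $m$. So even if the random bits of these algorithms were free, either the communication or the prover's overhead would be polynomial. This leaves the following problem.
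\begin{quote}
\emph{Does directed reachability have an interactive proof with an almost-linear-time prover and subpolynomial communication?}
\end{quote}

\subsection{Our Result}

We show that it does.

\begin{theorem}[Explicit Graphs, Informal]\label{thm:inf1}
Reachability, non-reachability and strong connectivity in directed graphs with $m$ edges have public-coin interactive proofs with prover time $m^{1+o(1)}$ and communication $m^{o(1)}$. The verifier makes one quasi-linear-time pass over the edge list and otherwise runs in time $m^{o(1)}$.
\end{theorem}

To our knowledge this was not known even for topologically sorted acyclic graphs. Our protocol for that case never needs the graph to be written down, which gives a second result.

\begin{theorem}[Nondeterministic Machines, Informal]\label{thm:inf2}
Suppose that on an input of length $n$ a nondeterministic space-$s$ machine can reach at most $T$ pairs (time, configuration). Then acceptance and rejection both have interactive proofs with prover time $T^{1+o(1)}\poly(n,s)$ and verifier time $T^{o(1)}\poly(n,s)$.
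\end{theorem}

Here $T$ is the cost of the usual deterministic simulation, which tracks the set of live configurations. In both theorems the subpolynomial factor is $2^{O(\sqrt{\log T\log\log T})}$, with $T=\Theta(m)$ in the first. In particular, for polynomial space the verifier of Theorem~\ref{thm:inf2} runs in polynomial time up to $T=n^{O(\log n/\log\log n)}$.

We note three limits. We do not obtain a parallel algorithm, because the prover uses its knowledge of the answer. For deterministic machines, our verifier is somewhat slower than that of \cite{CHKX26}. For implicit graphs with cycles, our prover loses a factor equal to the depth of the search (Corollary~\ref{cor:cyclic}).

\subsection{Additional Related Work}

The outer protocol adapts \cite{CHKX26}, from which we take the commitment by checksums, the two-case soundness analysis, and the direct recursion on an instance that the verifier never sees. These build on \cite{RRR16,RRR18,RR20,BGHK25}. Our row reduction is a simple variant of the proofs of proximity in \cite{RVW13,RRR18,RR20}. The new parts are the use of hints computed from the answer and the way we split a search.

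The splitting uses familiar tools. Searching from random vertices goes back to Ullman and Yannakakis \cite{UY91} and is central to \cite{Fin18,JLS19}. Sampling at geometric rates and estimating the sizes of reachable sets by reverse searches are ideas of Cohen \cite{Coh97}. One estimate is the isolation calculation of \cite{VV86}. Parallel reductions from general to acyclic graphs were given by Haeupler, Jiang and Saranurak \cite{HJS26}. We need one that uses very few random bits, and assemble it from directed low-diameter decompositions \cite{BNW22,ABC24} and a halving argument of Chang and Ghaffari \cite{CG21}.

Cook and Rothblum \cite{CR23} give fast verifiers for nondeterministic space $s$, with prover time $2^{O(s)}$. The interactive model checker of \cite{CEW26} has a verifier whose time grows linearly with the number of fixpoint iterations. One might ask for a prover that is handed only an accepting path. That would give batch proofs for all of $\mathsf{NP}$, against which there is evidence \cite{BKPRV24}.

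\section{Technical Overview}

We describe the protocol for an acyclic graph of out-degree two in which every vertex has a \emph{rank} that increases along edges. A \emph{task} with budget $b$ asks for the first $b$ vertices reachable from some given sources. Its answer is unique, and a proposed answer can be checked by local tests.

The protocol of \cite{CHKX26} cuts a deterministic computation into $\lambda$ pieces by naming a few intermediate configurations. A search cannot be cut like this, because its intermediate state is the large set of visited vertices.

\paragraph{Core Ingredient: Hints Computed from the Answer}
We replace the intermediate configurations by a short \emph{hint}, which is a list of vertices that belong to the answer. We construct two procedures. $\Search$ solves a task when it is given a good hint. $\Advise$ finds a good hint when it is given the answer. Each has polylogarithmically many sequential layers, and each layer asks for $O(\lambda\log T)$ tasks of budget $b/\lambda$. The total budget therefore grows by only a polylogarithmic factor at each level of recursion.

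This pair is circular and so is useless as an algorithm. In a proof, however, the prover already knows the answer, and $\Advise$ serves only to turn a statement about hints into a statement about answers.

\paragraph{Splitting a Search}
Cut the ranks into windows of length $2^j$, and let $C$ be the set of vertices found so far. Call $C$ \emph{$j$-light} if every vertex of the answer, found or not, reaches only few new vertices within its window. A $j$-light set can be closed under all edges inside windows, by searching from random groups of frontier vertices at increasing sampling rates. Two such closures complete a search across a window of length $2^{j+1}$.

The hint names the vertices from which to run these longer searches, so as to make $C$ $(j+1)$-light. To choose them, $\Advise$ identifies the vertices that still reach too much, by searching backwards from a few random members of the answer. After $O(\log T)$ scales, one window contains the whole graph.

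\paragraph{Batching Searches}
Given a claim about the answers to $k$ tasks, the parties proceed as follows.
\begin{enumerate}
\item The prover sends a checksum of the table of $k$ hints.
\item They verify $\Search$ recursively, on the smaller tasks. This leaves a claim about the hints.
\item A proof of proximity turns this into a claim about the hints of only $k/2$ tasks.
\item They verify $\Advise$ recursively on those tasks. This leaves a claim about $k/2$ answers, on which they recurse.
\end{enumerate}

\paragraph{Protocol Analysis}
Suppose the initial claim is false. If no table near the honest hints has the given checksum, the proof of proximity applies at once. Otherwise exactly one nearby table has it. No hints can make $\Search$ produce a correct answer that satisfies a false claim, so Step~2 rules out this table too. In both cases the claim that leaves Step~3 is false.

\paragraph{Efficiency analysis}
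There are about $\log T/\log\lambda$ levels. Each multiplies both the number of calls and the total budget by $\poly(\log T)$, and each call costs the verifier $\poly(\lambda)$. The two costs balance when $\log\lambda=\sqrt{\log T\log\log T}$.

\section{Preliminaries}

Logarithms are in base two. Throughout, $T$ exceeds a large absolute constant and $S\ge\log T$. We fix the following parameters.
\begin{itemize}
\item $\lambda=2^{\lceil\sqrt{\log T\log\log T}\rceil}$, and $L$ is the least integer with $\lambda^L>T$. Thus $\lambda^L\le\lambda T$ and
\begin{equation}\label{eq:slack}
(\log T)^{O(L)}=\lambda^{O(1)}.
\end{equation}
\item $q$ is the least power of two that is at least $200\lambda\log T$, and $J=\log(4\lambda^L)$.
\item $N$ is a sufficiently large power of two of order $T\lambda^{O(1)}$.
\item $\F$ is a field of characteristic two whose size is a sufficiently large polynomial in $T$ and $S$.
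\end{itemize}
A quantity is \emph{small} if it is at most $\poly(\lambda,S)$.

\subsection{Tables and Fast Programs}

A \emph{table} is an array of at most $N$ rows of a common small width, padded with zero rows when necessary. Entries are bits unless we say that the table is over $\F$. A tuple of tables is a table, obtained by placing them side by side.

\begin{definition}[Fast Program]
A \emph{fast program} consists of a small number of steps on a table with $N$ rows. A step replaces every row $z_i$ by $f(i,z_i,z_{i\oplus2^a})$, for some bit position $a$ and some small Boolean circuit $f$. The verifier must be able to write down the program in small time, so the program may depend on the messages exchanged so far. A \emph{fast predicate} is a fast program that outputs one bit.
\end{definition}

Sorting \cite{Bat68} and prefix sums are fast, and so are the standard simulations of parallel memory access built from them (see \cite{Lei92}). We use without comment that fast programs can look up keys, count, remove duplicates, and form unions and differences, for many lists at once, provided that the total length is $O(N)$.

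\subsection{Claims and the GKR Protocol}

For a table $z$ over $\F$ with $2^\nu$ rows, let $\hat z(u)=\sum_i\eq(u,i)z_i$ be its multilinear extension. Here $u\in\F^\nu$ and $\eq(u,i)=\prod_t(u_ti_t+(1-u_t)(1-i_t))$. A \emph{claim} about $z$ is a pair $(u,v)$, and it is true if $\hat z(u)=v$.

Checking a given claim is a fast predicate. A claim about a tuple is a tuple of claims. Padding multiplies the extension by a known factor. So a claim about a padded table is converted into one about the unpadded table by having the prover send the unpadded value and checking the product.

\begin{definition}[Reduction]
A \emph{reduction} for a statement about a table $z$ is a public-coin protocol in which the verifier has no access to $z$, and either rejects or outputs a claim about $z$. It is \emph{complete} if, when the statement holds, the honest prover makes the verifier output a true claim. It is \emph{$\epsilon$-sound} if, for every $z$ for which the statement fails and every prover, the verifier outputs a true claim with probability at most $\epsilon$.
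\end{definition}

This is a form of the low-depth-predicate proofs of \cite{CHKX26}. Since the verifier never sees $z$, soundness applies to any table that is determined by the time the reduction starts. The next lemma is a version of the GKR protocol \cite{GKR15,Tha13}, and is proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:gkr}
The following statements have complete, $T^{-3}$-sound reductions:
\begin{enumerate}[label=(\alph*)]
\item ``$\Phi(z)=1$'', for any fast predicate $\Phi$ on Boolean tables;
\item ``all entries of $z$ lie in $\{0,1\}$'', for tables over $\F$.
\end{enumerate}
The verifier's time is small, and the prover's time is $N\cdot\poly(\lambda,S)$. The point of the output claim depends only on the verifier's coins.
\end{lemma}

\subsection{Checksums and Row Reduction}

A \emph{test} on tables with $k=2^\nu$ rows is a map $M\mapsto\sum_i\omega_1(i_1)\cdots\omega_\nu(i_\nu)M_i$, where $i_1,\dots,i_\nu$ are the bits of $i$ and $\omega_t:\{0,1\}\to\F$. A \emph{system} is a list of tests together with asserted values. A claim is a system with one test. Put
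\[
a^*=\lceil L\log q/\log\lambda\rceil=O(L),\qquad d=8a^*\lceil\log T\rceil,\qquad D=\lambda(2d)^{a^*}.
\]
By \eqref{eq:slack}, $D$ is small. A table over $\F$ is \emph{near} $M$ if it differs from $M$ in at most $D$ rows. We say that $M$ is \emph{far} from a system if no table near $M$ satisfies it.

For $g\in\F$, the checksum $\cksum_g(M)=(\sum_ig^{ri}M_i)_{0\le r<2D}$ consists of $2D$ tests. Call $g$ \emph{good} if $g^0,\dots,g^{k-1}$ are distinct. All but at most $k^2$ elements of $\F$ are good.

\begin{lemma}\label{lem:cksum}
If $g$ is good, then at most one table near $M$ has any given checksum.
\end{lemma}
\begin{proof}
The difference of two such tables has at most $2D$ nonzero rows and has checksum zero. The corresponding Vandermonde matrix has independent columns, so the difference is zero.
\end{proof}

For a list $Q$ of row indices, possibly with repetitions, $M_Q$ denotes the table of those rows. The following lemma is proved in Appendix~\ref{app:alg}.

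\begin{lemma}[Row Reduction]\label{lem:rr}
Let $k\le q^L$ be a power of two, and fix a system with a small number of tests. There is a public-coin protocol, with the costs of Lemma~\ref{lem:gkr} and no verifier access to the $k$-row table $M$, with the following properties.
\begin{itemize}
\item If $k<\lambda$, the verifier accepts the honest prover when $M$ satisfies the system, and always rejects when $M$ is far from it.
\item If $k\ge\lambda$, the verifier either rejects or outputs a list $Q$ of $k/2$ indices, described by a small circuit, and a fast predicate $\Psi$. If $M$ satisfies the system, the honest prover obtains an output with $\Psi(M_Q)=1$. If $M$ is far from the system, every prover obtains such an output with probability at most $T^{-3}$.
\end{itemize}
\end{lemma}

\section{Doubly Efficient Proofs for Reachability}

For a directed graph $G$ and a vertex $s$, the \emph{search table} lists, for each vertex, whether it is reachable from $s$ and the least vertex of its strongly connected component.

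\begin{theorem}[Formal Statement of Theorem~\ref{thm:inf1}]\label{thm:explicit}
Let $G$ be given as a list of $m$ edges on $n\le2m$ vertices. Take $T=\Theta(m)$ and $S=\Theta(\log m)$, and let $\Pi$ be a fast predicate of $G$ and its search table. There is a public-coin interactive proof that $\Pi$ holds, with completeness and soundness errors at most $1/m$, such that:
\begin{itemize}
\item the prover runs in time $m\cdot2^{O(\sqrt{\log m\log\log m})}$;
\item the verifier evaluates the multilinear extension of the edge list at one point, and otherwise runs in time $2^{O(\sqrt{\log m\log\log m})}$.
\end{itemize}
\end{theorem}

The point depends only on the verifier's coins. As in \cite{CTY11}, the verifier can therefore draw its coins in advance and do the evaluation in one quasi-linear-time pass over the edges. The theorem covers reachability, strong connectivity, acyclicity and their complements. It also covers 2-SAT, since a formula is unsatisfiable exactly when some literal and its negation lie in the same component of the implication graph \cite{APT79}.

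A \emph{ranked graph} has as vertices pairs consisting of a $J$-bit rank and an $S$-bit name. Every vertex has out-degree at most two, and every edge strictly increases the rank. Vertices are ordered lexicographically, rank first.

\begin{theorem}[Formal Statement of Theorem~\ref{thm:inf2}]\label{thm:implicit}
Let $\Gamma$ be a circuit of size at most $S$ that computes the out-neighbors in a ranked graph. Let $s$ be a vertex and $\Pi$ a fast predicate. There is a public-coin interactive proof, with completeness and soundness errors at most $1/T$, for the statement ``the set of vertices reachable from $s$ has size at most $T$ and satisfies $\Pi$''. The prover runs in time $T\cdot\poly(\lambda,S)$ and the verifier in time $\poly(\lambda,S)$.
\end{theorem}

Theorem~\ref{thm:inf2} follows by taking configurations as names and time as rank, with $\Pi$ stating that some (or no) reachable configuration is accepting.

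\begin{corollary}\label{cor:cyclic}
Let a circuit of size $S$ describe any directed graph of out-degree at most two. Suppose at most $T_0$ vertices are reachable from $s$, all within distance $r$. Then any fast predicate of the reachable set has a proof as in Theorem~\ref{thm:implicit}, with $T=T_0(r+1)$ and with $S$ replaced by $\poly(S,\log T)$.
\end{corollary}
\begin{proof}
Use the vertices $(i,v)$ for $0\le i\le r$, with an edge $(i,v)\to(i+1,v')$ for each edge $v\to v'$. The predicate also checks that the set of names reached is closed under taking out-neighbors.
\end{proof}

\subsection{A Reduction for Batches of Searches}

\begin{definition}[Task]
For $1\le\ell\le L$, a \emph{level-$\ell$ task} is a pair $(H,X)$, where $H$ is a ranked graph and $X$ is a set of at most $\lambda^\ell$ of its vertices. Its \emph{answer} is the sorted list of the first $\lambda^\ell$ vertices reachable from $X$, or of all of them if there are fewer. An answer with fewer than $\lambda^\ell$ vertices is called \emph{exhaustive}.
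\end{definition}

A \emph{batch} of $k\le q^{L-\ell}$ level-$\ell$ tasks is a table $x$ that consists of a shared \emph{store} and $k$ \emph{descriptors}. The store holds labeled vertex sets and adjacency lists. It has $O(T)$ rows for the input and $O(q^{L-\ell'}\lambda^{\ell'})$ rows for each level $\ell'>\ell$. A descriptor lists $X$ and specifies $H$. It names a base graph, which is $\Gamma$ or a stored adjacency list, and deletes from it:
\begin{itemize}
\item the vertices in at most $L$ stored sets;
\item the vertices after a given threshold;
\item for a given $j$, the edges whose endpoints' ranks differ outside the lowest $j$ bits.
\end{itemize}
Malformed entries, deleted sources and edges that do not increase the rank are ignored, so every table of the right shape is a batch. By \eqref{eq:slack} we have $q^{L-\ell}\lambda^\ell\le T\lambda^{O(1)}$, so $N$ rows suffice.

We write $\Ans(x)$ for the table of answers, and $x_Q$ for the batch with the same store and the descriptors listed in $Q$. A fast program can find the out-neighbors for any list of $O(N)$ pairs (task, vertex). The prover can compute $\Ans(x)$ in time $N\cdot\poly(\lambda,S)$, by exploring each task in increasing order with a priority queue.

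\begin{theorem}\label{thm:batch}
Let $1\le\ell\le L$, let $k\le q^{L-\ell}$ be a power of two, and let $c$ be a claim. There is a reduction $\Batch(\ell,k)$ for the statement ``$\Ans(x)$ satisfies $c$'' about a batch $x$ of $k$ level-$\ell$ tasks. Its completeness and soundness errors are at most $T^{-3/2}$. The verifier's time is small, and the prover's time is $N\cdot\poly(\lambda,S)$.
\end{theorem}

\begin{definition}[Procedure]
A \emph{level-$\ell$ procedure with $P$ layers} runs as follows on an input table $z$. For $i=1,\dots,P$, a fast program computes from $(z,y_1,\dots,y_{i-1})$ a batch $x_i$ of level-$\ell$ tasks, of a size fixed in advance, and receives $y_i=\Ans(x_i)$. A last fast program computes the output from $(z,y_1,\dots,y_P)$. We always take $P$ to be small.
\end{definition}

\begin{lemma}\label{lem:proc}
The statement that such a procedure outputs $1$ on $z$ has a reduction that consists of $P$ calls to $\Batch(\ell,\cdot)$ and $P+1$ uses of Lemma~\ref{lem:gkr}. Its errors are at most the sums of the errors of these parts.
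\end{lemma}
\begin{proof}
Let $z_i=(z,y_1,\dots,y_i)$. All these tables are determined by $z$. Lemma~\ref{lem:gkr} for the last program gives a claim about $z_P$. A claim about $z_i$ consists of a claim $c'$ about $z_{i-1}$ and a claim about $y_i$, and $\Batch$ turns the latter into a claim $c''$ about $x_i$. The assertion ``$z_{i-1}$ satisfies $c'$, and the batch computed from it satisfies $c''$'' is a fast predicate. So Lemma~\ref{lem:gkr} gives a claim about $z_{i-1}$. Unless one of the parts errs, each step preserves both truth and falsity.
\end{proof}

The next lemma is proved in Appendix~\ref{app:scc}.

\begin{lemma}\label{lem:scc}
For $T=\Theta(m)$ there is a level-$L$ procedure with $\poly(\log m)$ layers of one task each, using a seed of $\poly(\log m)$ random bits, that computes the search table of an explicit directed graph. For every seed it either outputs the correct table or reports failure. It fails with probability at most $m^{-2}$.
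\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:implicit}]
For Theorem~\ref{thm:explicit}, the verifier sends a seed. The parties apply Lemma~\ref{lem:proc} to the procedure that runs Lemma~\ref{lem:scc} and outputs $1$ if that run does not fail and $\Pi$ holds. The verifier checks the resulting claim about the edge list itself.

For Theorem~\ref{thm:implicit}, the procedure asks the single level-$L$ task $(\Gamma,\{s\})$. It outputs $1$ if the answer has at most $T$ vertices and satisfies $\Pi$. Such an answer is exhaustive because $\lambda^L>T$. The input table of this procedure is zero, so the final claim is trivial to check. In both cases the costs and errors follow from Theorem~\ref{thm:batch}.
\end{proof}

\section{The Reduction $\Batch(\ell,k)$}

\paragraph{Road map of our construction}
We first state what we need to know about tasks, then give the protocol and prove Theorem~\ref{thm:batch}. The two auxiliary procedures are constructed in Section~\ref{sec:aux}.

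\begin{lemma}\label{lem:check}
The predicate ``$y=\Ans(x)$'' is fast. At level $1$, the map $x\mapsto\Ans(x)$ is itself fast.
\end{lemma}
\begin{proof}
For a task $(H,X)$ at level $\ell$, let $\phi(y)$ be the sorted list of the first $\lambda^\ell$ elements of $X\cup\out_H(y)$, or all of them if there are fewer. This map is fast, and the answer is a fixed point of it.

Conversely, let $y=\phi(y)$. Each element of $y$ is a source or has a smaller in-neighbor in $y$, so by induction it is reachable. If some reachable vertex is missing from $y$, the first such vertex $v$ lies in $X\cup\out_H(y)$. Hence $y$ has $\lambda^\ell$ elements, all before $v$. So $y$ is the answer.

Finally, the $i$-th iterate of $\phi$ on the empty list contains only reachable vertices and includes the first $i$ of them. At level $1$, therefore, $\lambda$ iterations give the answer.
\end{proof}

\begin{lemma}[Splitting a Search]\label{lem:split}
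For $2\le\ell\le L$ there are two level-$(\ell-1)$ procedures, $\Search$ and $\Advise$, that share a small random seed. Both take a batch of $k$ level-$\ell$ tasks, treat its tasks separately, and have $O(\log^3T)$ layers of $kq$ tasks each. $\Advise$ maps a task and its answer to a hint of small length, and $\Search$ maps a task and a hint to a list of vertices. For every task $\tau$,
\[
\Pr_{\mathrm{seed}}\bigl[\Search(\tau,\Advise(\tau,\Ans(\tau)))=\Ans(\tau)\bigr]\ge1-T^{-3}.
\]
\end{lemma}

\subsection{Our Construction}

\begin{mdframed}
\textbf{Protocol $\Batch(\ell,k)$.} The verifier holds a claim $c$ about $\Ans(x)$. The prover also holds $x$.
\begin{enumerate}[label=(\arabic*),start=0]
\item \textbf{Base case.} If $\ell=1$, apply Lemma~\ref{lem:gkr}(a) to the fast predicate ``$\Ans(x)$ satisfies $c$'', and return the resulting claim.
\item \textbf{Checksum.} The verifier sends a fresh seed and a random $g\in\F$. The prover computes $M=\Advise(x,\Ans(x))$, which has one row per task, and sends $\chi=\cksum_g(M)$.
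\item \textbf{Verifying the search.} Apply Lemma~\ref{lem:proc} to the procedure that, on input $(x,M)$, computes $y=\Search(x,M)$ and outputs $1$ if $y=\Ans(x)$ and $y$ satisfies $c$. This gives claims $c_1$ about $x$ and $c_2$ about $M$. Apply Lemma~\ref{lem:gkr}(b) to $M$ to get a claim $c_3$.
\item \textbf{Row reduction.} Apply Lemma~\ref{lem:rr} to $M$ and the system $(\chi,c_2,c_3)$. If $k<\lambda$ and the verifier accepts, return $c_1$. If $k\ge\lambda$, obtain $Q$ and $\Psi$.
\item \textbf{Verifying the hints.} Let $y'=\Ans(x_Q)$. Apply Lemma~\ref{lem:proc} to the procedure that, on input $(x,y')$, outputs $\Psi(\Advise(x_Q,y'))$, using the seed from Step~(1). This gives claims $c_4$ about $x$ and $c_5$ about $y'$.
\item \textbf{Recursion on half the batch.} Call $\Batch(\ell,k/2)$ on $x_Q$ and $c_5$, to get a claim $c_6$ about $x_Q$. Apply Lemma~\ref{lem:gkr}(a) to ``$x$ satisfies $c_1$ and $c_4$, and $x_Q$ satisfies $c_6$'', and return the resulting claim.
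\end{enumerate}
\end{mdframed}

The test $y=\Ans(x)$ in Step~(2) is the fast predicate of Lemma~\ref{lem:check}. Steps~(2) and~(4) call $\Batch(\ell-1,\cdot)$ on at most $kq\le q^{L-\ell+1}$ tasks. The recursion is therefore well founded and respects the bound on batch sizes.

\subsection{Analysis of Our Construction}

\subsubsection{Complexities}
We have $\log k\le L\log q=O(\log T)$. So a call at level $\ell$ starts a chain of $O(\log T)$ calls at the same level, and each of these makes $O(\log^3T)$ calls at level $\ell-1$. By \eqref{eq:slack}, the whole execution contains $(\log T)^{O(L)}=\lambda^{O(1)}$ calls.

Apart from its recursive calls, a call uses Lemmas~\ref{lem:gkr} and~\ref{lem:rr} $O(\log^3T)$ times, and its prover solves $O(\log^3T)$ batches directly. A recursive call receives only a batch and a claim about its answers. Hence the sizes of the fast programs and the widths of the tables obey one fixed polynomial bound at all depths of the recursion. Each call thus costs the verifier $\poly(\lambda,S)$ and the prover $N\cdot\poly(\lambda,S)$, and so does the whole execution.

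\subsubsection{Completeness}
If $\Search(x,M)=\Ans(x)$ in every call, then every claim in the honest execution is true. Each call draws its seed after its batch is fixed. There are at most $\lambda^{O(1)}q^L=T^{1+o(1)}$ tasks in all the calls together. By Lemma~\ref{lem:split} and a union bound, the completeness error is at most $T^{-2+o(1)}$.

\subsubsection{Soundness}
The base case is Lemma~\ref{lem:gkr}. For $\ell\ge2$, fix $x$ such that $c$ is false, and fix any prover and any seed. Let $M=\Advise(x,\Ans(x))$. We may assume that $g$ is good, which fails with probability at most $k^2/|\F|\le T^{-3}$. We also assume that the verifier does not reject, and that no subprotocol errs on the table to which we apply its soundness below.

\begin{claim}\label{clm:far}
After Step~(2), either $c_1$ is false for $x$, or $M$ is far from $(\chi,c_2,c_3)$.
\end{claim}
\begin{proof}
If no table near $M$ has checksum $\chi$, we are done. Otherwise, by Lemma~\ref{lem:cksum}, exactly one such table $M^*$ exists, and it is determined before Step~(2) begins. It suffices to show that $c_1$ is false or that $M^*$ violates $c_2$ or $c_3$.

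If $M^*$ is not Boolean, it violates $c_3$ by Lemma~\ref{lem:gkr}(b). If $M^*$ is Boolean, consider the procedure of Step~(2) on $(x,M^*)$. It outputs $0$, since the only list that passes its first test is $\Ans(x)$, which violates $c$. By Lemma~\ref{lem:proc}, $c_1$ is false for $x$ or $c_2$ is false for $M^*$.
\end{proof}

If $c_1$ is false, then so is the returned claim. So suppose that $M$ is far from the system. Since the verifier did not reject, Lemma~\ref{lem:rr} gives $k\ge\lambda$ and $\Psi(M_Q)=0$. Because $\Advise$ treats tasks separately,
\[
M_Q=\Advise(x_Q,\Ans(x_Q)).
\]
The procedure of Step~(4) therefore outputs $0$ on $(x,\Ans(x_Q))$, so $c_4$ or $c_5$ is false. If $c_5$ is false, then $c_6$ is false by the soundness of $\Batch(\ell,k/2)$. In either case the predicate in Step~(5) is false, and hence so is the returned claim.

Each call contributes error $O(\log^3T)\cdot T^{-3}$ in addition to the errors of its recursive calls. The total is $\lambda^{O(1)}T^{-3}$. This proves Theorem~\ref{thm:batch}, given Lemma~\ref{lem:split}.

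\subsection{Construction of Auxiliary Procedures}\label{sec:aux}

We now prove Lemma~\ref{lem:split}. Fix a level-$\ell$ task $(H,X)$ with answer $R$, and put $b=\lambda^\ell$ and $\mu=b/\lambda\ge\lambda$. Thus $|R|\le b$, and subtasks have budget $\mu$.

The hint begins with the last vertex of $R$ (any vertex, if $R$ is empty), and both procedures delete all later vertices from $H$. From now on, $R$ is exactly the set reachable from $X$.

For $0\le j\le J$, let $H_j$ keep those edges of $H$ whose endpoints' ranks agree outside the lowest $j$ bits. Then $H_0$ has no edges and $H_J=H$. Since ranks increase along a path,
\begin{equation}\label{eq:oneedge}
\text{every path in $H_{j+1}$ has at most one edge outside $H_j$.}
\end{equation}
Write $\out_j(C)$ for the out-neighbors of $C$ in $H_j$. Write $\Reach_j(A,C)$ for the set reachable from $A\setminus C$ in $H_j-C$. This set shrinks as $C$ grows, and it equals $\bigcup_{u\in A}\Reach_j(u,C)$.

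\begin{definition}
A set $C\subseteq R$ is \emph{$j$-light} if $|\Reach_j(u,C)|\le\mu/2$ for every $u\in R$.
\end{definition}

Every subset of $R$ is $0$-light, and enlarging a set within $R$ preserves lightness. Let $\eta=e^{-q/(32\lambda)}\le T^{-9}$. Each random choice below uses its own part of the seed.

\paragraph{Closing a light set}
The subroutine $\Close_j(C,Z)$ first forms the sorted list $F=(Z\cup\out_j(C))\setminus C$. Then, for $h=0,\dots,\log b$, it puts $s_h=b/2^h$ and runs the following layer.
\begin{enumerate}
\item Take $q$ independent functions from a pairwise independent family that maps the $b$ positions of $F$ to $\{0,\dots,8\lambda s_h-1\}$.
\item For each function, let $A\subseteq F$ consist of the vertices whose position is mapped to $0$. Ask the task $(H_j-C,\,A\setminus C)$, keeping only the first $\mu$ sources if there are more.
\item Add every exhaustive answer to $C$, and discard the others.
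\end{enumerate}
It returns the final $C$. Note that an answer is exhaustive exactly when $|\Reach_j(A,C)|<\mu$, and it then equals $\Reach_j(A,C)$.

\begin{claim}\label{clm:close}
Let $C$ be $j$-light and $Z\subseteq R$. Except with probability $b(\log b+1)\eta$, the set $\Close_j(C,Z)$ is a subset of $R$ that contains $C\cup Z$ and is closed under the edges of $H_j$.
\end{claim}
\begin{proof}
Only vertices of $R$ are ever added. For $w\in R\setminus C$, let $F_w=\{u\in F:w\in\Reach_j(u,C)\}$, where $C$ is the current set. These sets can only shrink. We show that $|F_w|\le s_h$ for every $w\in R\setminus C$ at the start of layer $h$. For $h=0$ this holds because $F\subseteq R$.

Assume it for $h$. Counting pairs $(u,w)$ gives $\sum_{u\in F}|\Reach_j(u,C)|\le bs_h$. Fix $w$ with $|F_w|>s_h/2$, and consider one of the sets $A$. It contains each element of $F$ with probability $p=1/(8\lambda s_h)$. Fix $u\in F_w$ and condition on $u\in A$. By pairwise independence:
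\begin{itemize}
\item $A$ contains another element of $F_w$ with probability at most $ps_h\le1/4$;
\item the sum of $|\Reach_j(u',C)|$ over $u'\in A\setminus\{u\}$ has expectation at most $pbs_h=\mu/8$, so it is at least $\mu/2$ with probability at most $1/4$.
\end{itemize}
Lightness gives $|\Reach_j(u,C)|\le\mu/2$. So, with conditional probability at least $1/2$, we have $A\cap F_w=\{u\}$ and the answer is exhaustive. These events are disjoint for different $u$. Hence this one task adds $w$ to $C$ with probability at least $(s_h/2)\cdot p/2=1/(32\lambda)$, and all $q$ tasks fail to do so with probability at most $\eta$. A union bound over $w$ completes the induction.

After the last layer, every remaining $F_w$ has size at most $1/2$ and so is empty. If some $u\in F$ were outside $C$, we would have $u\in F_u$. Hence $F\subseteq C$. This accounts for $Z$ and for the out-neighbors of the initial set. Every other vertex of $C$ entered as part of an exhaustive answer, and its out-neighbors in $H_j$ were in that answer or already in $C$.
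\end{proof}

The subroutine $\Extend_j(C,Z)$ computes $C'=\Close_j(C,Z)$ and returns $\Close_j(C',\out_{j+1}(C'))$. Suppose that $C$ is $j$-light, $Z\subseteq R$, and both closures succeed. By \eqref{eq:oneedge}, the result then contains every vertex reachable from $Z$ in $H_{j+1}$.

\paragraph{The procedure $\Search$}
The rest of the hint consists of lists $Z_{j,t}$ of at most $q$ \emph{roots}, for $0\le j<J$ and $0\le t\le\log b$. Start with $C=\varnothing$. For $j=0,\dots,J-1$, and within this for $t=0,\dots,\log b$, replace $C$ by $\Extend_j(C,Z_{j,t})$. Output $\Close_J(C,X)$. Any list that outgrows its allotted space is truncated, so $\Search$ is defined on every hint.

\paragraph{The procedure $\Advise$}
This procedure knows $R$. It runs the same loop with the same hash functions, and chooses the roots as it goes. At the start of each scale $j$ it sets $U=R$. We think of $U$ as the vertices still suspected of violating $(j+1)$-lightness. Iteration $t$ is as follows.
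\begin{enumerate}
\item Draw the $q$ roots $Z_{j,t}$ independently from $U$, each by reducing a uniform number in $\{0,\dots,b-1\}$ modulo $|U|$. If $U$ is empty, there are no roots. Replace $C$ by $\Extend_j(C,Z_{j,t})$.
\item Draw $q$ independent uniform positions in the list $R$, padded to length $b$. Call the vertices found there \emph{targets}. For each target $w\notin C$, compute its ancestors in $H_{j+1}[R\setminus C]$, counting $w$ itself, by one subtask.
\item Remove from $U$ every vertex that is an ancestor of fewer than $q/(4\lambda)$ targets, counted with multiplicity.
\end{enumerate}

The subtasks in Step~2 run in the reverse of the explicit graph $H_{j+1}[R\setminus C]$, whose out-degrees may be large. We use the following fast \emph{degree reduction}, which applies to any explicit graph with a known topological order. Replace the out-edges $e_1,\dots,e_r$ of each vertex $v$ by a path $v\to e_1\to\dots\to e_r$ of new nodes, and add an edge from each $e_i$ to its head. List $e_1,\dots,e_r$ directly after $v$, and use positions in the list as ranks. Here the resulting ranked graph has at most $3b<2^J$ nodes.

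\begin{claim}\label{clm:light}
If $C$ is $j$-light at the start of scale $j$, then it is $(j+1)$-light at the end, except with probability $O(b\log^2b)\,\eta$.
\end{claim}
\begin{proof}
Assume that all closures succeed, and consider an iteration with $U\neq\varnothing$. A root equals any given element of $U$ with probability at least $1/(2|U|)$. Suppose $w\in R$ is reachable in $H_{j+1}$ from at least $|U|/(16\lambda)$ elements of $U$. Then, except with probability $\eta$, one of them is a root and $w$ joins $C$. So we may assume that after Step~1,
\begin{equation}\label{eq:pop}
\text{each $w\in R\setminus C$ is reachable in $H_{j+1}$ from fewer than $|U|/(16\lambda)$ elements of $U$.}
\end{equation}

In the first iteration $U=R$. From then on, therefore, every $w\in R\setminus C$ has fewer than $\mu/16$ ancestors in $H_{j+1}[R\setminus C]$. The reverse subtask from $w$ reaches these ancestors and one node for each edge that enters one of them. Each such edge also leaves an ancestor, so there are at most two per ancestor. The subtask thus reaches fewer than $3\mu/16$ nodes, and its answer is exhaustive.

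Let $\sigma(u)=|\Reach_{j+1}(u,C)|$. The count for $u$ in Step~3 is binomial with mean $q\sigma(u)/b$. If $\sigma(u)>\mu/2$, the mean exceeds $q/(2\lambda)$. If $\sigma(u)\le\mu/8$, the mean is at most $q/(8\lambda)$. By Chernoff bounds, except with probability $\eta$ for each $u\in U$, a vertex of the first kind stays in $U$ and a vertex of the second kind is removed.

By \eqref{eq:pop}, $\sum_{u\in U}\sigma(u)<b|U|/(16\lambda)=\mu|U|/16$. So fewer than half of the vertices of $U$ have $\sigma(u)>\mu/8$, and $U$ shrinks by more than half. After $\log b+1$ iterations it is empty. Each $u\in R$ had $\sigma(u)\le\mu/2$ when it was removed, and $\sigma(u)$ never increases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
On the hint produced by $\Advise$, the procedure $\Search$ goes through the same sets $C$. By Claim~\ref{clm:light} and induction on $j$, the set $C$ is $J$-light at the end of the loop. By Claim~\ref{clm:close}, the output is then a subset of $R$ that contains $X$ and is closed in $H$, so it equals $R$. The total failure probability is $O(b\log^3T)\,\eta\le T^{-3}$.

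Both procedures have $O(J\log^2b)=O(\log^3T)$ layers of $q$ subtasks per task. The hint and the seed each have $O(q\log^3T)$ entries of $O(S)$ bits. In each layer, a task adds to the store either its current set $C$ or its reversed graph. This takes $O(b)$ rows and is shared by its $q$ subtasks. All remaining operations are set operations, lookups and counts on lists of length $O(b)$, repeated a small number of times, and hence are fast.
\end{proof}

\appendix

\section{The GKR Protocol and Row Reduction}\label{app:alg}

We use the sumcheck protocol \cite{LFKN92} in the following form. Let $f$ be a $\nu$-variate polynomial of individual degree at most $3$. The protocol reduces an asserted value of $\sum_{i\in\{0,1\}^\nu}f(i)$ to an asserted value of $f$ at a uniformly random point. It is perfectly complete, and it turns a false assertion into a true one with probability at most $3\nu/|\F|$. For the polynomials below, the prover's time is $2^\nu\poly(\lambda,S)$.

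\subsection{Proof of Lemma~\ref{lem:gkr}}

For (a), add scratch columns that are initially zero, and split the program into a small number of elementary steps. An elementary step overwrites one column of each row $i$ with a bit of $i$, the NAND of two entries of row $i$, or an entry of row $i\oplus2^a$. Let the output bit end in row $0$. The prover sends row $0$ of the final table, and the verifier checks that its output bit is $1$. This gives a claim about the final table at the point $0$.

Suppose an elementary step maps $z$ to $z'$, and let $(u,v)$ be a claim about $z'$. The verifier picks a random vector $\beta$. Writing $e_a$ for the $a$-th unit vector, we have
\[
\langle\beta,\hat z'(u)\rangle=\sum_i\eq(u,i)\,\gamma\bigl(i,\hat z(i),\hat z(i+e_a)\bigr)
\]
for an explicit polynomial $\gamma$ of degree at most two. Run sumcheck on the assertion that this sum is $\langle\beta,v\rangle$, ending at a point $r$. The prover sends $\hat z(r)$ and $\hat z(r+e_a)$, and the verifier checks them against the final assertion. They determine the affine function $t\mapsto\hat z(r+te_a)$, and its value at a random $t$ is the new claim.

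A false claim becomes true in one such step with probability $O(\log N)/|\F|$. After the last step, the verifier checks that the values claimed for the scratch columns are zero and outputs the rest. The total error is at most $T^{-3}$ by the choice of $\F$.

For (b), the verifier picks random $u$ and $\beta$. The parties run sumcheck on the assertion $\sum_i\eq(u,i)\sum_j\beta_j(z_{ij}^2-z_{ij})=0$. If $z$ is not Boolean, this assertion is false except with probability $O(\log N)/|\F|$. At the final point $r$ the prover sends $\hat z(r)$, which the verifier checks against the final assertion and outputs as its claim. \qed

\subsection{Proof of Lemma~\ref{lem:rr}}

Write a row index as $a=\lfloor\log k/\log\lambda\rfloor\le a^*$ digits in base $\lambda$, followed by fewer than $\log\lambda$ further bits. Put $M^{(0)}=M$. For $t=1,\dots,a$, do the following.
\begin{enumerate}
\item Split $M^{(t-1)}$ into $\lambda$ \emph{slices} according to its leading digit. Each test is a function of that digit times a test on the remaining bits. The prover sends the values of these shorter tests on every slice. The verifier checks that they combine to the currently asserted values.
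\item The verifier picks $\alpha\in\F^\lambda$ at random. Let $M^{(t)}$ be the $\alpha$-combination of the slices. Its system consists of the shorter tests, with the $\alpha$-combination of the values just sent.
\end{enumerate}
The prover then sends $M^{(a)}$, which has fewer than $\lambda$ rows, and the verifier checks that the table it receives satisfies the last system. If $k<\lambda$, this is the whole protocol.

Otherwise the verifier draws $\lambda/2$ independent uniform pairs $(t,c)$ of a round and a digit value. For each pair, $Q$ lists the $k/\lambda$ indices whose $t$-th digit is $c$. Slice $c$ of $M^{(t-1)}$ is a known linear function of these rows. The predicate $\Psi$ checks that each sampled slice has the values that the prover sent for it. Completeness and the costs are immediate.

For soundness, fix a list of tests. Let the \emph{weight} $\wt(e)$ of a list of values $e$ be the least number of nonzero rows in a table with these test values, or $\infty$ if there is no such table. Weight is subadditive and is invariant under multiplication by nonzero scalars. Let $\delta_t$ be the weight of the difference between the asserted and the true test values of $M^{(t)}$. If $M$ is far from the system, then $\delta_0>D$. If the check on $M^{(a)}$ passes, then $\delta_a<\lambda$. This settles the case $k<\lambda$, where $a=0$.

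Consider round $t$, and let $e_c$ be the error in the values sent for slice $c$. The check in Step~1 implies $\sum_c\wt(e_c)\ge\delta_{t-1}$. If fewer than $d$ of the $e_c$ are nonzero, then some $c$ has $\wt(e_c)\ge\delta_{t-1}/d$. Fix all coordinates of $\alpha$ except $\alpha_c$. At most one value of $\alpha_c$ gives $\delta_t<\wt(e_c)/2$, since subtracting two such combinations would give $\wt(e_c)<\wt(e_c)$. So, except with probability $1/|\F|$, we have $\delta_t\ge\delta_{t-1}/(2d)$.

If this happened in every round, we would get $\delta_a>D/(2d)^a\ge\lambda$, and the verifier would reject. Hence, except with probability $a/|\F|$, the verifier rejects or some round has at least $d$ slices with wrong values. The sample misses all of those slices with probability at most $(1-d/(a\lambda))^{\lambda/2}\le e^{-d/(2a)}\le T^{-4}$. If it includes one of them, then $\Psi(M_Q)=0$. \qed

\section{From Acyclic to General Graphs}\label{app:scc}

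We prove Lemma~\ref{lem:scc}. Take $T$ to be a large multiple of $m$. By degree reduction, one level-$L$ task computes the set reachable from given sources in any explicit graph with at most $n$ vertices, at most $m$ edges and a known topological order.

We maintain a partition of the vertices into \emph{clusters}, each contained in a strongly connected component, and a linear order on the clusters. Initially the clusters are singletons. An edge between different clusters is either \emph{forward} or \emph{backward} in this order. Each \emph{stage} will at least halve the number of backward edges.

\paragraph{One stage}
A stage keeps an ordered list of \emph{parts}, which are sets of clusters, starting with a single part. In each of $K=O(\log m)$ rounds it splits every part that has at least two clusters. At the end all parts are single clusters, and their order is the new order. During the stage, ``backward'' refers to the old order. Put $\Delta=4K$ and $\rho=\Delta\lceil\log n\rceil$.

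Let $V$ be a part with $n'\ge2$ clusters and $\beta$ internal backward edges. For $A\subseteq V$, let $B_r^+(A)$ be the set of clusters reachable from $A$ inside $V$ using at most $r$ backward edges. Define $B_r^-(A)$ in the same way in the reversed graph. The forward edges form an acyclic graph with a known order. So these balls can be computed, for all $r\le\rho+\Delta$ and in all parts at once, by $\rho+\Delta+1$ successive tasks in each direction.

An edge that leaves $B_r^+(A)$ within $V$ is backward and ends in $B_{r+1}^+(A)$, so it leaves the ball for only one value of $r$. Among any $\Delta$ consecutive radii, therefore, there is a \emph{good} one, at which at most $\beta/\Delta$ edges leave. The same holds for edges that enter $B_r^-(A)$.

Sample $O(\log m)$ clusters of $V$, by reducing random numbers from $\{1,\dots,m^2\}$ modulo $n'$. The numbers are fresh in each round and are shared by all parts. Compute both balls of radius $\rho$ around each sample. This gives, for every $v\in V$, estimates of $|B_\rho^+(v)|/n'$ and $|B_\rho^-(v)|/n'$. Except with probability $m^{-3}$, all estimates in the round are accurate to within $1/20$. There are two cases.

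\emph{Case 1: some $v$ has both estimates at least $1/5$.} Let $B^+$ and $B^-$ be its balls at good radii in $[\rho,\rho+\Delta)$. Replace $V$ by
\[
V\setminus B^+,\qquad B^+\cap B^-,\qquad B^+\setminus B^-,
\]
in this order, and merge the middle set into one cluster. All of that set lies in the strongly connected component of $v$. The other two sets have at most $0.85n'$ clusters each. An edge from a later set to an earlier one either leaves $B^+$ or enters $B^-$, so there are at most $2\beta/\Delta$ such edges.

\emph{Case 2: no such $v$ exists.} By symmetry, assume that the out-estimate is below $1/5$ for at least half of the clusters. Let $A$ be the set of these clusters, so that $|B_\rho^+(v)|\le n'/4$ for every $v\in A$. Start with $r=0$ and maintain the invariant $|B_r^+(A)|\ge n'/3$. While $|B_{r+\Delta}^+(A)|>2n'/3$, split $A$ into two halves, keep the half whose ball of radius $r+\Delta$ is larger, and increase $r$ by $\Delta$. This preserves the invariant.

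The set $A$ cannot become a singleton: that would happen with $r\le\rho$ and would contradict $n'/3>n'/4$. So the loop stops within $\lceil\log n\rceil$ steps. Let $B$ be the out-ball of $A$ at a good radius in $[r,r+\Delta)$. Then $n'/3\le|B|\le2n'/3$. Replace $V$ by $V\setminus B$ followed by $B$. At most $\beta/\Delta$ edges go from the second set to the first.

\paragraph{Analysis}
Every split shrinks the parts by a factor of at least $0.85$, so $K=O(\log m)$ rounds suffice. An edge that is backward in the new order was counted in the split that separated its endpoints. The parts in a round are disjoint, so the stage multiplies the number of backward edges by at most $2K/\Delta=1/2$. After $\lceil\log m\rceil+1$ stages, none remain.

The procedure reports failure if a loop exceeds its bound or if a backward edge remains. This has probability at most $m^{-2}$. Whatever the seed, each cluster lies within one strongly connected component. So if the procedure does not fail, the clusters are exactly the components, in topological order. One more task, on the graph of clusters, gives the set reachable from $s$. There are $\poly(\log m)$ tasks and random bits in total, and all other operations are fast. \qed

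\end{document}
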